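\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{\Lambda_3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Structure Theorem for Sets with Few Three-Term
Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a density $0 < \alpha \leq 1$. The mean and the
progression density of a real function $f$ on $\F_p^n$ are
$$
\EE(f)\ =\ p^{-n} \sum_m f(m), \qquad
\LL(f)\ =\ p^{-2n} \sum_{m,d} f(m)f(m+d)f(m+2d).
$$
We use the same letter for a set and for its indicator function.
\bigskip

A question of B. Green, recorded in \cite{croot}, asks for the least
possible number of three-term progressions in a subset of $\F_p$ of given
density. It led Croot to the following problem about vector spaces.
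\bigskip

\noindent {\bf Problem.} For large $n$, describe the sets
$S \subseteq \F_p^n$ that minimize $\LL(S)$ among all sets with at least
$\alpha p^n$ elements.
\bigskip

Croot \cite{croot} proved that they are nearly unions of cosets of a large
subspace.\footnote{Theorem numbers and descriptions of the proof refer to the
arXiv version of \cite{croot}. The journal version makes the assumption
$p \geq 3$ explicit. It is needed, since $\LL(S) = \EE(S)^2$ when $p=2$.}
He averages $S$ over a subspace determined by its large Fourier
coefficients, and redistributes mass inside the cosets where the average is
far from $0$ and $1$. The gain has to exceed the error made in averaging,
and for this he needs Meshulam's theorem \cite{meshulam} and a counting
argument in the style of Varnavides. Random rounding, controlled by
Hoeffding's inequality, then turns functions into sets. His later work on
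$\F_p$ \cite{critical} uses similar ingredients.

Here we give a proof that needs none of Meshulam's theorem, the counting
argument, or the rounding. We pass to a weak limit on $\F_p^{\mathbb N}$.
There the averaging error is zero, so any gain at all is a contradiction,
and a single identity shows that the limit of minimizing functions is a set.
This set supplies the structure, and it also takes the place of the
rounding. The tools are Parseval's identity, weak compactness in $L^2$, and
approximation by functions of finitely many coordinates.

Several of the ideas come from earlier work. The Fourier truncation is the
one in \cite{croot}, and our perturbation is a variant of Croot's
redistribution of mass. Perturbations of mean zero are also a standard tool
in the study of Sidorenko equations \cite{fpz}. Limits of functions on
abelian groups are due to Szegedy \cite{szegedy}; see also \cite{hhh}.
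Szegedy obtains compactness by ordering Fourier coefficients, shows that
minimizers exist on compact groups, and remarks that Roth's theorem then
follows from the Lebesgue density theorem. Lemmas \ref{coordinates} and
\ref{positive} are elementary instances of his ideas, proved here directly.
What we add is that the limiting minimizer is a set, and that this one fact
gives both of the following theorems.

In both, $k_n \leq n$ is any sequence of positive integers tending to
infinity. The choice $k_n = \lfloor \sqrt{n} \rfloor$ gives Theorems 1
and 2 of \cite{croot}.

\begin{theorem} \label{sets}
For each $n$, let $S_n \subseteq \F_p^n$ minimize $\LL$ among sets of size
at least $\alpha p^n$. Then there are subspaces $W_n$ of codimension $k_n$,
and sets $A_n$ of size at most $p^{k_n}$, for which
$$
|S_n\ \triangle\ (A_n + W_n)|\ =\ o(p^n).
$$
\end{theorem}

\begin{theorem} \label{functions}
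For each $n$, let $f_n : \F_p^n \to [0,1]$ minimize $\LL$ among such
functions of mean at least $\alpha$. Then there are subspaces $W_n$ of
codimension $k_n$, and functions $h_n : \F_p^n \to \{0,1\}$ constant on the
cosets of $W_n$, for which
$$
\EE(|f_n - h_n|)\ =\ o(1).
$$
\end{theorem}

Since the sequences of minimizers are arbitrary, the error terms are uniform
in the choice of minimizer. We deduce both results from a third theorem,
which is proved in Section \ref{limit_section}. Section
\ref{explicit_section} is not needed for them. It shows that the same lemmas
also give a short proof of the explicit estimate, Theorem 3 of \cite{croot},
on which Croot's argument rests.

\section{Proofs}

\subsection{Further Notation}

Let $K = \F_p^{\mathbb N}$, with the product of the uniform probability
measures. All sets and functions on $K$ are taken to be measurable. We define
$\EE$ and $\LL$ on $K$ by replacing averages with integrals, and write
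$\|f\|_1 = \EE(|f|)$. A function on $\F_p^n$ is regarded as a function on $K$
of the first $n$ coordinates, which changes neither $\EE$ nor $\LL$. Put
$$
\lambda\ =\ \inf \{ \LL(g)\ :\ g : K \to [0,1],\ \EE(g) \geq \alpha \}.
$$
For $f,g : K \to [0,1]$, changing one factor at a time gives
$$
|\LL(f) - \LL(g)|\ \leq\ 3 \|f-g\|_1,
$$
so $\LL$ is $L^1$-continuous on such functions.

Let $P_k f$ be the function on $\F_p^k$ obtained by averaging $f$ over all
coordinates after the $k$th. Then $P_k f \to f$ in $L^1$, because $P_k$ is a
contraction and functions of finitely many coordinates are dense. For a set
$B \subseteq K$, let $B_k \subseteq \F_p^k$ be the set where
$P_k B \geq 1/2$. Then
\begin{equation} \label{cylinder}
\|B - B_k\|_1\ \leq\ 2 \|B - P_k B\|_1\ \to\ 0.
\end{equation}

We use Fourier analysis only on $\F_p^n$. With $\omega = e^{2\pi i/p}$, put
$\hat f(a) = p^{-n} \sum_m f(m) \omega^{-a(m)}$ for each linear form $a$.
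For real $f$, orthogonality of characters gives
\begin{equation} \label{fourier}
\sum_a |\hat f(a)|^2\ =\ \EE(f^2), \qquad
\LL(f)\ =\ \sum_a \hat f(a)^2 \hat f(-2a).
\end{equation}

\subsection{Theorem \ref{limit}, and the Deduction of Theorems \ref{sets}
and \ref{functions}}

\begin{theorem} \label{limit}
Let $f_n : \F_p^n \to [0,1]$ be given for infinitely many $n$, with
$\EE(f_n) \geq \alpha$ and $\LL(f_n) \to \lambda$. Then, after an invertible
linear change of coordinates in each $\F_p^n$, some subsequence of the $f_n$
converges in $L^1(K)$ to the indicator function of a set $B$.
\end{theorem}

\begin{corollary} \label{stable}
The conclusion of Theorem \ref{functions} holds for every sequence
$f_n : \F_p^n \to [0,1]$ with $\EE(f_n) \geq \alpha$ and
$\LL(f_n) \to \lambda$.
\end{corollary}

\noindent {\bf Proof.} If not, there are $\epsilon > 0$ and infinitely many
$n$ for which $f_n$ has $L^1$ distance at least $\epsilon$ from every union
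of cosets of every subspace of codimension $k_n$. This property does not
depend on the coordinates. Apply Theorem \ref{limit} to these $n$. By
(\ref{cylinder}), $\|f_n - B_{k_n}\|_1 \to 0$ along a subsequence. But
$B_{k_n}$ depends on only $k_n$ coordinates, so it is such a union of cosets.
\hfill $\blacksquare$
\bigskip

\noindent {\bf Proof of Theorem \ref{functions}.} If $g : K \to [0,1]$ has
mean at least $\alpha$, then so does $P_n g$. By the minimality of $f_n$,
$$
\lambda\ \leq\ \LL(f_n)\ \leq\ \LL(P_n g)\ \to\ \LL(g).
$$
Taking the infimum over $g$ shows that $\LL(f_n) \to \lambda$, and Corollary
\ref{stable} applies. \hfill $\blacksquare$
\bigskip

\noindent {\bf Proof of Theorem \ref{sets}.} Minimizing functions $f_n$
exist because $[0,1]^{p^n}$ is compact, and we have just seen that
$\LL(f_n) \to \lambda$. Theorem \ref{limit} therefore gives a {\it set}
$B \subseteq K$ with $\EE(B) \geq \alpha$ and $\LL(B) = \lambda$. By
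(\ref{cylinder}), we can add $o(p^n)$ points to $B_n$ to obtain a set
$B_n' \subseteq \F_p^n$ of size at least $\alpha p^n$, and then
$B_n' \to B$ in $L^1$. By the minimality of $S_n$,
$$
\lambda\ \leq\ \LL(S_n)\ \leq\ \LL(B_n')\ \to\ \lambda.
$$
Apply Corollary \ref{stable} to the $S_n$, and let $A_n$ contain one point
from each coset of $W_n$ on which $h_n = 1$. \hfill $\blacksquare$

\section{Proof of Theorem \ref{limit}} \label{limit_section}

We first choose coordinates in which the large Fourier coefficients come
first.

\begin{lemma} \label{coordinates}
For any $f : \F_p^n \to [0,1]$ there are linear coordinates on $\F_p^n$ in
which
$$
|\LL(f) - \LL(P_k f)|\ \leq\ (k+1)^{-1/2} \quad \text{for all } k \geq 1.
$$
\end{lemma}

\noindent {\bf Proof.} List the linear forms as $a_1, a_2, \ldots$ with
$|\hat f(a_i)|$ non-increasing. Strike out each form that lies in the span of
its predecessors, and take the $n$ remaining forms, in order, as coordinates.

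For $k \geq n$ we have $P_k f = f$, so let $k < n$. The span $V$ of the first
$k$ coordinates contains $a_1, \ldots, a_k$, so Parseval's identity gives
$(k+1) |\hat f(a)|^2 \leq 1$ for all $a \notin V$. The operator $P_k$ keeps
the Fourier coefficients in $V$ and removes the others. As $p$ is odd,
$a \notin V$ implies $-2a \notin V$, and (\ref{fourier}) gives
$$
|\LL(f) - \LL(P_k f)|\ \leq\ \sum_{a \notin V} |\hat f(a)|^2 |\hat f(-2a)|
\ \leq\ (k+1)^{-1/2}. \eqno{\blacksquare}
$$

Put each $f_n$ in these coordinates. The $f_n$ are bounded in $L^2(K)$, so
we may pass to a subsequence with a weak limit $F$:
$$
\EE(f_n \phi)\ \to\ \EE(F \phi) \quad \text{for every } \phi \in L^2(K).
$$
Taking indicator functions for $\phi$, we see that $F$ may be chosen with
values in $[0,1]$, that $\EE(F) \geq \alpha$, and that for fixed $k$ we have
$P_k f_n \to P_k F$ at each point of $\F_p^k$. Letting $n \to \infty$ in
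Lemma \ref{coordinates} gives $|\lambda - \LL(P_k F)| \leq (k+1)^{-1/2}$, and
letting $k \to \infty$ gives
\begin{equation} \label{minimizer}
\LL(F)\ =\ \lambda.
\end{equation}
The next two lemmas will show that $F$ is an indicator function.

\subsection{Perturbing with One More Coordinate}

\begin{lemma} \label{perturb}
Let $G$ be $K$ or $\F_p^k$, let $F : G \to [0,1]$, and put $u = F(1-F)$.
There is a function $g : \F_p \times G \to [0,1]$ with
$$
\EE(g)\ =\ \EE(F), \qquad \LL(g)\ =\ \LL(F) - \frac{p-1}{p^3}\, \LL(u).
$$
\end{lemma}

\noindent {\bf Proof.} Define $\psi$ on $\F_p$ by $\psi(0) = 1/p - 1$ and
$\psi(t) = 1/p$ for $t \neq 0$, and set
$$
g(t,m)\ =\ F(m) + \psi(t) u(m).
$$
This lies in $[0,1]$ since $|\psi| \leq 1$ and $u \leq \min(F, 1-F)$. It has
mean $\EE(F)$ since $\EE(\psi) = 0$.

A random progression in $\F_p \times G$ is a pair of independent random
progressions, one in each factor. Any two terms of the progression in $\F_p$
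are independent and uniform. Hence, when $\LL(g)$ is expanded, the terms with
exactly one or two factors of $\psi$ vanish, leaving
$$
\LL(g)\ =\ \LL(F) + \LL(\psi) \LL(u).
$$
Finally $\hat \psi(0) = 0$ and $\hat \psi(a) = -1/p$ for $a \neq 0$, so
$\LL(\psi) = -(p-1)/p^3$ by (\ref{fourier}). \hfill $\blacksquare$

\subsection{Positivity of $\LL(u)$}

\begin{lemma} \label{positive}
If $u : K \to [0,1]$ is not zero almost everywhere, then $\LL(u) > 0$.
\end{lemma}

\noindent {\bf Proof.} Let $\gamma = \EE(u^3) > 0$, and choose $k$ with
$\|u - P_k u\|_1 \leq \gamma/8$. Suppose that the first $k$ coordinates of
$d$ are zero. Translation by $d$ or by $2d$ fixes $P_k u$, so it moves $u$ by
at most $\gamma/4$ in $L^1$. Hence
$$
\int_K u(m)u(m+d)u(m+2d)\, dm\ \geq\ \gamma - \gamma/4 - \gamma/4\ =\ \gamma/2.
$$
These $d$ form a set of measure $p^{-k}$, so $\LL(u) \geq p^{-k}\gamma/2$.
\hfill $\blacksquare$

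\subsection{Conclusion of the Proof}

Apply Lemma \ref{perturb} to the weak limit $F$. Shifting coordinates
identifies $\F_p \times K$ with $K$, as a group and as a measure space, so
$\LL(g) \geq \lambda$. By (\ref{minimizer}) this forces $\LL(u) = 0$. Lemma
\ref{positive} now gives $F(1-F) = 0$ almost everywhere, so $F$ is the
indicator function of a set $B$.

Since $0 \leq f_n \leq 1$, weak convergence to $B$ gives
$$
\|f_n - B\|_1\ =\ \EE\bigl(f_n (1-B)\bigr) + \EE\bigl((1-f_n) B\bigr)
\ \to\ 2\, \EE\bigl(B(1-B)\bigr)\ =\ 0.
$$
This proves Theorem \ref{limit}, and with it Theorems \ref{sets} and
\ref{functions}. \hfill $\blacksquare$
\bigskip

\noindent {\bf Comment.} No form of Roth's theorem was assumed. In fact
(\ref{minimizer}) and Lemma \ref{positive} give $\lambda > 0$, which is the
counting form of Roth's theorem in $\F_p^n$. This is the deduction that
Szegedy indicates in \cite{szegedy} for cyclic groups.

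\section{An Explicit Estimate} \label{explicit_section}

Theorems \ref{sets} and \ref{functions} assert no rate of convergence, and
the proof above provides none. To get explicit bounds we stop at a finite
$k$ instead of passing to the limit. Write $f_W(m)$ for the average of $f$
over $m + W$.

\begin{theorem} \label{explicit}
Let $\epsilon > 0$ and $0 < \Delta \leq 2^{-8} p^{-2-3/\epsilon}$. Let
$f : \F_p^n \to [0,1]$ satisfy $\EE(|f - f_W|) > \epsilon$ for every subspace
$W$ of codimension at most $\Delta^{-2}$. Then some $g : \F_p^n \to [0,1]$
has $\EE(g) = \EE(f)$ and $\LL(g) < \LL(f) - \Delta$.
\end{theorem}

\noindent {\bf Comment.} Theorem 3 of \cite{croot} is this statement for
$\Delta = 2^{-13} \epsilon^6 p^{-2-16c_p/\epsilon}$. There $c_p$ is an
unspecified constant for which Meshulam's bound $c_p p^n/n$ on
progression-free sets holds, and so it may be taken to be at least $1$. The
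hypothesis forces $\epsilon < 1$, so Croot's $\Delta$ lies in our range, and
indeed does so whenever $c_p \geq 3/16$.
\bigskip

We need a quantitative replacement for Lemma \ref{positive}. Its proof is
the density increment argument of Roth and Meshulam \cite{meshulam}, applied
directly to the weighted count.

\begin{lemma} \label{count}
If $v : \F_p^n \to [0,1]$ has mean $\delta > 0$, then
$\LL(v) \geq p^{-6/\delta}$.
\end{lemma}

\noindent {\bf Proof.} We use induction on $n$. Suppose first that
$|\hat v(a)| \leq \delta^2/2$ for all $a \neq 0$, which holds vacuously when
$n = 0$. Then (\ref{fourier}) and the inequality $p^{1/\delta} \geq 2/\delta$
give
$$
\LL(v)\ \geq\ \delta^3 - (\delta^2/2)\, \EE(v^2)\ \geq\ \delta^3/2
\ \geq\ p^{-6/\delta}.
$$
Otherwise take $a \neq 0$ with $|\hat v(a)| > \delta^2/2$. Let $\delta_t$ be
the mean of $v$ on the hyperplane $a(m) = t$, and let
$\delta' = \max_t \delta_t$. Then
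$$
\delta^2/2\ <\ |\hat v(a)|\ =\
\Bigl| p^{-1} \sum_t (\delta' - \delta_t) \omega^{-t} \Bigr|
\ \leq\ \delta' - \delta,
$$
so $1/\delta' \leq 1/\delta - 1/(2+\delta) \leq 1/\delta - 1/3$. Counting only
the progressions in a hyperplane of mean $\delta'$, we get by induction
$\LL(v) \geq p^{-2} p^{-6/\delta'} \geq p^{-6/\delta}$.
\hfill $\blacksquare$
\bigskip

\noindent {\bf Proof of Theorem \ref{explicit}.} Let
$k = \lfloor \Delta^{-2} \rfloor$. Then $k < n$, since otherwise
$W = \{0\}$ would violate the hypothesis. In the coordinates of Lemma
\ref{coordinates}, the function $F = P_k f$ satisfies
$\LL(F) < \LL(f) + \Delta$, and $F = f_W$ for a subspace $W$ of codimension
$k$. With $u = F(1-F)$ we have
$$
\epsilon\ <\ \EE(|f - F|)\ \leq\ \EE\bigl(f(1-F) + (1-f)F\bigr)\ =\ 2\,\EE(u).
$$
Thus $4u$ takes values in $[0,1]$ and has mean greater than $2\epsilon$, and
Lemma \ref{count} gives $\LL(u) \geq 2^{-6} p^{-3/\epsilon}$. Take $g$ from
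Lemma \ref{perturb}, with the $(k+1)$st coordinate of $\F_p^n$ as the new
variable $t$. Then $\EE(g) = \EE(f)$, and since $(p-1)/p^3 \geq 1/(2p^2)$,
$$
\LL(g)\ \leq\ \LL(F) - 2^{-7} p^{-2-3/\epsilon}\ \leq\ \LL(F) - 2\Delta
\ <\ \LL(f) - \Delta. \eqno{\blacksquare}
$$

\begin{thebibliography}{9}

\bibitem{croot} E. Croot, {\it On the structure of sets with few three-term
arithmetic progressions}, arXiv:math/0607208 (2006); Electron. J. Combin.
{\bf 17} (2010), R128.

\bibitem{critical} E. Croot, {\it The structure of critical sets for $\F_p$
arithmetic progressions}, arXiv:0712.1611.

\bibitem{fpz} J. Fox, H. T. Pham and Y. Zhao, {\it Common and Sidorenko
linear equations}, arXiv:1910.06436.

\bibitem{hhh} H. Hatami, P. Hatami and J. Hirst, {\it Limits of Boolean
functions on $\F_p^n$}, arXiv:1308.4108.

\bibitem{meshulam} R. Meshulam, {\it On subsets of finite abelian groups with
no 3-term arithmetic progressions}, J. Combin. Theory Ser. A {\bf 71} (1995),
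168--172.

\bibitem{szegedy} B. Szegedy, {\it Limits of functions on groups},
arXiv:1502.07861.

\end{thebibliography}

\end{document}
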